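\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\spinc}{\operatorname{spin}^c}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}
\newcommand{\gs}{\boldsymbol{\gamma}}
\newcommand{\es}{\boldsymbol{\eta}}
\newcommand{\xs}{\boldsymbol{\xi}}

\title{A short proof of the equivariant large surgery formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mallick showed that the large surgery isomorphism intertwines the action of an involution on the knot Floer complex with its action on the Heegaard Floer complex of the surgered manifold. We give a short proof which treats all symmetries of a knot at once. By the Reidemeister--Singer theorem, the symmetry can be isotoped to preserve a Heegaard surface. On that surface the formula follows from associativity of the triangle product.
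\end{abstract}

\maketitle

\section{Introduction}

An \emph{equivariant knot} of order $2$ is a knot $K\subset S^3$ together with an orientation-preserving involution $\tau$ of $S^3$ carrying $K$ to itself. The familiar examples are the \emph{strongly invertible} knots, where $\tau$ reverses the orientation of $K$, and the \emph{periodic} ones, where it does not. Each surgery $S^3_p(K)$ inherits an involution, again written $\tau$. The symmetry therefore appears twice in Heegaard Floer theory. Its action $\tau$ on the complex of the surgered manifold has been used to detect corks \cite{DHM}, and its action $\tau_K$ on the knot Floer complex gives bounds on the equivariant slice genus \cite{DMS}.

\subsection{Equivariant surgery formula}
For large surgeries, the following theorem of Mallick identifies the two actions. Throughout, $\F=\Z/2\Z$.

\begin{theorem}[{\cite[Theorem 1.1]{Mal}}]\label{main}
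Let $(K,\tau,w,z)$ be a doubly-based equivariant knot of order $2$, and let $p\geq g(K)$ be a positive integer. For $\circ\in\{-,+\}$ there is a homogeneous $\F[U]$-equivariant homotopy equivalence $\Gamma^\circ$ for which the square
\[
\begin{tikzcd}
CF^\circ(S^3_p(K),[0]) \arrow{r}{\tau}\arrow{d}[swap]{\Gamma^\circ} & CF^\circ(S^3_p(K),[0])\arrow{d}{\Gamma^\circ}\\
A_0^\circ(K)\arrow{r}{\tau_K} & A_0^\circ(K)
\end{tikzcd}
\]
commutes up to $\F[U]$-equivariant chain homotopy. On minimal models of the two complexes, $\Gamma^\circ$ is a chain isomorphism.
\end{theorem}

The complexes are defined only up to homotopy equivalence, and a model is \emph{minimal} if the differential of its minus version vanishes modulo $U$. As in \cite{Mal}, the map $\Gamma^\circ$ is the triangle map of Ozsv\'ath--Szab\'o and Rasmussen \cite{OSknots,Ras}.

Our argument never uses the order of $\tau$ or its fixed set. Call an orientation-preserving diffeomorphism $f$ of $S^3$ with $f(K)=K$ a \emph{symmetry of $(K,w,z)$} if it either preserves the orientation of $K$ and fixes $w$ and $z$, or reverses the orientation of $K$ and exchanges $w$ and $z$. We prove the following, of which Theorem~\ref{main} is a special case.

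\begin{theorem}\label{general}
Let $f$ be any symmetry of $(K,w,z)$. Then Theorem~\ref{main} holds with $\tau_K$ replaced by the action $f_K$ of $f$, and $\tau$ by the action of the induced diffeomorphism $f_p$ of $S^3_p(K)$.
\end{theorem}

\subsection{Earlier proofs and the present one}
The proof in \cite{Mal} conjugates $\tau$ to a rotation, builds an equivariant Heegaard surface from a symmetric projection of $K$, and follows a sequence of Heegaard moves on a triple. The periodic and strongly invertible cases need different diagrams and different arguments. For diffeomorphisms fixing a neighborhood of $K$ pointwise, Dai, Mallick and Zemke \cite[Section 3]{DMZ} deduce the formula from the diffeomorphism invariance of Zemke's link cobordism maps. That deduction is brief, but the work lies in the invariance theorem \cite[Theorem A]{Zlink}. Hendricks, Mallick, Stoffregen and Zemke \cite{HMSZ} treat all integer surgeries and general symmetries by proving naturality of the link surgery formula. In view of their work, we claim novelty only for the proof of Theorem~\ref{general}.

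That proof has two steps.
\begin{enumerate}
\item Both actions depend only on the isotopy class of $f$, and after an isotopy $f$ preserves any sufficiently stabilized Heegaard surface (Lemma~\ref{surface}).
\item On a fixed surface, the large surgery map and the maps that change the curves are all products with top-degree classes. These classes are unique, so the maps commute by associativity (Lemma~\ref{curves}).
\end{enumerate}
Since the surface is chosen after $f$, we never have to compare large surgery maps on two different surfaces. Thus we need no equivariant topology, no analysis of triangles under stabilization, and no invariance theorem for cobordism maps. We do quote the Reidemeister--Singer theorem, the ordinary large surgery formula, the basic properties of triangle counts, and the naturality theorems by which the two actions are defined.

Both steps have precedents. The existence of a Heegaard splitting preserved by a given diffeomorphism is known; see for example \cite[Proposition 2.5]{KS}. The use of associativity in the second step follows Ozsv\'ath and Szab\'o's treatment of $2$-handle maps \cite[Section 4]{OSfour}, which is also the model for \cite{HM,Mal} and \cite[Section 5]{Zlink}. For the large surgery map as an Alexander-graded piece of a doubly-based triangle map, compare \cite[Section 3]{HHSZ}.

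\subsection{Organization}
Section~\ref{actions} recalls the two actions. Section~\ref{formula} reviews the large surgery formula, proves the two lemmas, and deduces the theorems.

\section{Actions induced by a symmetry}\label{actions}

We take $CF^-$ to be generated by the $[\mathbf x,i]$ with $i\le0$; the convention $i<0$ differs only by a grading shift. The plus version of a complex or a map is obtained from the minus version by tensoring over $\F[U]$ with $\F[U,U^{-1}]/U\F[U]$. It is therefore enough to work with minus versions.

We use naturality in the following form \cite{JTZ}, \cite[Propositions 2.3 and 6.1]{HM}. Any two embedded Heegaard diagrams of a based $3$-manifold, or of a doubly-based knot, are related by a \emph{transition map} $\Phi$. These maps are graded homotopy equivalences, well defined and closed under composition up to homotopy. A diffeomorphism isotopic to the identity, through diffeomorphisms preserving the basepoints and the knot, pushes a diagram forward by a map homotopic to $\Phi$.

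\subsection{Action on the 3-manifold}
Let $h$ be an orientation-preserving diffeomorphism of a rational homology sphere $Y$, fixing a basepoint $q$. For a diagram $\cH$ of $(Y,q)$, the action of $h$ is the composite
\[
CF^-(\cH)\xrightarrow{\ t\ }CF^-(h\cH)\xrightarrow{\ \Phi\ }CF^-(\cH),\qquad t(\mathbf x)=h(\mathbf x).
\]
Moving $q$ around a loop in $Y$ acts trivially up to homotopy \cite[Theorem D]{Zgraph}, \cite[Lemma 4.1]{DHM}. So the choice of $q$ is immaterial, and the action is defined for every unbased isotopy class. This is the action $\tau$ of Theorem~\ref{main}.

An orientation-preserving diffeomorphism $f$ of $(S^3,K)$ can be isotoped to preserve the knot exterior. It then preserves every slope, and so extends to a diffeomorphism $f_p$ of $S^3_p(K)$. The isotopy class of $f_p$ depends only on that of $f$ as a diffeomorphism of the unbased pair $(S^3,K)$.

\subsection{Action on the knot}\label{knotaction}
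For a diagram $\cH=(\Sigma,\as,\bs,w,z)$ of $(K,w,z)$, let $\CFK(\cH)$ be the Floer complex over $\F[u,v]$ in which a disk $\phi$ has weight $u^{n_w(\phi)}v^{n_z(\phi)}$. Extend the Alexander grading by $A(u)=-1$ and $A(v)=1$, and put $U=uv$. The part in Alexander grading zero is the finitely generated free $\F[U]$-complex $A_0^-(K)$. Indeed, $u^av^b\mathbf y\mapsto[\mathbf y,-a,-b]$ identifies it with the subcomplex $\{i\le0,\ j\le0\}$ of $CFK^\infty(K)$. Its plus version is $A_0^+(K)=\{\max(i,j)\ge0\}$.

If $f$ is a symmetry of $(K,w,z)$, then $f\cH=(f\Sigma,f\as,f\bs,w,z)$ is again a diagram of the oriented knot $(K,w,z)$. Define a chain isomorphism $t\colon\CFK(\cH)\to\CFK(f\cH)$ by
\begin{equation}\label{push}
t(u^av^b\,\mathbf x)=
\begin{cases}
u^av^b f(\mathbf x)&\text{if $f$ fixes $w$ and $z$,}\\
u^bv^a f(\mathbf x)&\text{if $f$ exchanges $w$ and $z$,}
\end{cases}
\end{equation}
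and set $f_K=\Phi\circ t$. This map preserves or negates the Alexander grading, so it restricts to a grading-preserving $\F[U]$-equivariant map of $A_0^-(K)$. Up to homotopy it depends only on the isotopy class of $f$ through symmetries.

The map $\tau_K$ of \cite{Mal} is by definition $f_K$ for $f=\rho\circ\tau$. Here $\rho$ is the end of an isotopy which slides the basepoints along $K$ so as to make $f$ a symmetry; for a strong inversion exchanging $w$ and $z$ it is the identity. The basepoint switching map of \cite{Mal} is the exchange of $u$ and $v$ in \eqref{push}.

\section{Equivariant surgery formula}\label{formula}

\subsection{Triangle products}
Let $\Sigma$ be a closed oriented surface of genus $n$ with basepoints $w$ and $z$. An \emph{attaching set} consists of $n$ disjoint simple closed curves in $\Sigma\setminus\{w,z\}$ with connected complement. Two attaching sets are \emph{equivalent} if they differ by isotopies and handleslides in $\Sigma\setminus\{w,z\}$. A collection of pairwise transverse attaching sets is \emph{admissible} if every nonzero periodic domain with $n_w=n_z=0$ has multiplicities of both signs.

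For an admissible pair, let $C(\es,\xs)$ be the complex defined like $\CFK$, but over $R=\F[[u,v]]$. For an admissible triple, counting holomorphic triangles with the same weights gives a product
\[
C(\es_0,\es_1)\otimes_R C(\es_1,\es_2)\to C(\es_0,\es_2),\qquad x\otimes y\mapsto x\cdot y.
\]
Admissibility makes each coefficient of these power series a finite count. We need four standard facts; see \cite[Sections 5, 8, 9]{OSdisks}, \cite{OSknots} and \cite[Section 9]{JTZ}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{assoc} The product is a chain map, and for an admissible quadruple it is associative up to homotopy. It also commutes up to homotopy with changes of almost complex structure, which we absorb into the maps $\Phi$.
\item\label{top} Suppose that $(\es,\xs)$ represents the doubly-based unknot in $\#^k(S^1\times S^2)$, as it does when $\es$ and $\xs$ are equivalent. In the torsion $\spinc$ structure, $C(\es,\xs)$ is relatively graded by $\mu-n_w-n_z$, with $u$ and $v$ in degree $-1$, and its homology is $R\otimes H_*(T^k)$. In particular, there is exactly one nonzero class of highest degree. A homogeneous cycle representing it is called a \emph{top cycle}.
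\item\label{trans} If $\es'$ is equivalent to $\es$ and $(\es',\es,\xs)$ is admissible, the transition map $C(\es,\xs)\to C(\es',\xs)$ is $x\mapsto a\cdot x$ for a top cycle $a\in C(\es',\es)$. Likewise, a change of $\xs$ is right multiplication by a top cycle. Transition maps are homotopy equivalences respecting $\spinc$ structures and relative gradings, so they take top cycles to top cycles.
\item\label{wind} Given finitely many admissible collections and one further attaching set, winding that set along dual curves makes its union with each collection admissible. The dual curves can be chosen to miss a given disk containing $w$ and $z$.
\end{enumerate}

\subsection{Large surgery formula in Heegaard Floer homology}
Since the actions involve embedded diagrams, we fix a model near $K$. Write a tubular neighborhood of $K$ as $N=(\mathbb R/2\pi\Z)\times\{\zeta\in\mathbb C:|\zeta|\le1\}$, with coordinates $(s,\zeta)$ and $K=\{\zeta=0\}$. Choose the coordinates so that $\{w,z\}=\{(\pm1,0)\}$ and $|s|\le1$ is the arc of $K$ which the orientation convention places in the $\alpha$-handlebody. Put
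\[
B=\{(s,\zeta)\in N: |s|\le1,\ \operatorname{Re}\zeta\le\tfrac12\},\qquad V=\overline{N\setminus B},\qquad X=\overline{S^3\setminus N}.
\]
Thus $B$ is a ball meeting $K$ in an unknotted arc with ends $w$ and $z$, and $V$ is a solid torus isotopic to $N$. The boundary of $B$ is the union of the disks $E=B\cap X$ and $D=B\cap V$. The disk $D$ contains $w$, $z$ and $q=(0,\frac12)$. The involution
\[
\sigma(s,\zeta)=(-s,\bar\zeta)
\]
of $N$ preserves $B$, $V$, $D$ and $E$, fixes $q$, and exchanges $w$ and $z$. We round all corners $\sigma$-equivariantly. We form $S^3_p(K)$ by replacing $V$ with a solid torus $V_p$, and use $q$ as its basepoint.

A \emph{splitting surface} is a Heegaard surface $\Sigma_0$ of the sutured manifold $(X,\partial E)$. That is, $\partial\Sigma_0=\partial E$, and $\Sigma_0$ cuts $X$ into pieces $X_\alpha$ and $X_\beta$, obtained by adding $1$-handles to collars of $E$ and of $\overline{\partial X\setminus E}$ respectively. We take $\Sigma_0$ to be radial near $\partial X$, in a slight extension of the coordinates. The closed surface $\Sigma=\Sigma_0\cup D$ bounds three handlebodies
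\[
H_\alpha=X_\alpha\cup B,\qquad H_\gamma=X_\beta\cup V_p,\qquad H_\beta=X_\beta\cup V,
\]
with $H_\alpha\cup H_\gamma=S^3_p(K)$ and $H_\alpha\cup H_\beta=S^3$.

\begin{definition}
A \emph{triple on $\Sigma$} is an admissible collection $\cT=(\as,\gs,\bs)$ of attaching sets bounding disks in $H_\alpha\setminus K$, $H_\gamma$ and $H_\beta\setminus K$ respectively, with $\as$ and $\gs$ disjoint from $D$.
\end{definition}

Then $(\Sigma,\as,\bs,w,z)$ is a diagram of $(K,w,z)$, and $(\Sigma,\as,\gs,q)$ is a diagram of $S^3_p(K)$. Any two disk systems of a compression body differ by isotopies and handleslides \cite[Section 2]{JTZ}. Hence corresponding sets in two triples on $\Sigma$ are equivalent, and for $\as$ and $\gs$ the moves can be made in $\Sigma\setminus D$. For curves that miss $D$, every domain has $n_w=n_z=n_q$. So
\[
C(\as,\gs)=CF^-(\Sigma,\as,\gs,q)\otimes_{\F[U]}R,
\]
and the transition maps between these complexes are those of $CF^-(S^3_p(K))$, extended $R$-linearly.

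The triples used in \cite[Section 4]{OSknots} and \cite[Section 6]{HM} have the following form, which we call \emph{standard}. The curves $\beta_1,\dots,\beta_{n-1}$ compress $X_\beta$, and $\gamma_1,\dots,\gamma_{n-1}$ are small Hamiltonian translates of them. The curve $\beta_n$ is a meridian of $V$ which crosses $D$ between $w$ and $z$ and meets $\as$ once. The curve $\gamma_n$ is a $p$-framed longitude, wound near $\beta_n$ and meeting it once. Standard triples exist, and stabilizing one away from its curves gives another.

In a standard triple, $(\gs,\bs)$ represents the doubly-based unknot in $\#^{n-1}(S^1\times S^2)$. The same is therefore true of every triple $\cT$ on $\Sigma$. Choose a top cycle $\theta\in C(\gs,\bs)$, and define
\[
m_{\cT}\colon C(\as,\gs)\to C(\as,\bs),\qquad m_{\cT}(x)=x\cdot\theta.
\]
By \ref{assoc}, homologous choices of $\theta$ give homotopic maps. Let $\pi$ be the projection of $C(\as,\bs)$ to Alexander grading zero, and let $\Gamma$ be the restriction of $\pi\circ m_{\cT}$ to $CF^-(\Sigma,\as,\gs,q)$.

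For a standard triple with its canonical top generator $\theta$, the map $\Gamma$ is the usual large surgery map. To see this, recall from \cite[Section 4]{OSknots} that the $\spinc$ structures on the surgery cobordism are indexed by the integers, a triangle $\psi\in\pi_2(\mathbf x,\theta,\mathbf y)$ representing the one with index $A(\mathbf y)-n_w(\psi)+n_z(\psi)$. The large surgery map for $[0]$ counts the triangles of index zero, and these are exactly the triangles retained by $\pi$. In particular, $\Gamma$ is homogeneous, takes values in $A_0^-(K)$, and vanishes on every $\spinc$ summand other than $[0]$. We write $\Gamma^-$ for its restriction to that summand.

\begin{theorem}[{\cite{OSknots,Ras}, \cite[Proposition 6.9]{HM}}]\label{large}
For a standard triple and a positive integer $p\ge g(K)$, the map $\Gamma^+\colon CF^+(S^3_p(K),[0])\to A_0^+(K)$ is a quasi-isomorphism.
\end{theorem}

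Since $U$ is surjective on the plus complexes, the five lemma shows that $\Gamma^+$ is a quasi-isomorphism on $\ker U$. Equivalently, $\Gamma^-$ is a quasi-isomorphism modulo $U$. On minimal models, $\Gamma^-$ is thus an isomorphism modulo $U$, and hence an isomorphism by the graded Nakayama lemma. So $\Gamma^\pm$ are homotopy equivalences of the kind required in Theorem~\ref{main}. It remains to prove that they commute with the actions.

\subsection{An invariant Heegaard surface}
The sutured form of the Reidemeister--Singer theorem \cite[Section 2]{JTZ} says that any two splitting surfaces have stabilizations which are isotopic relative to a neighborhood of $\partial X$. Recall also that the stabilization of a connected Heegaard surface is unique up to such isotopy.

\begin{lemma}\label{surface}
Let $f$ be a symmetry of $(K,w,z)$ and $\Sigma_0$ a splitting surface. After stabilizing $\Sigma_0$ sufficiently many times and isotoping $f$ through symmetries, we have $f|_N\in\{\mathrm{id},\sigma\}$, $f(X_\alpha)=X_\alpha$ and $f(X_\beta)=X_\beta$.
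\end{lemma}

\begin{proof}
Let $e=\mathrm{id}$ if $f$ fixes $w$ and $z$, and $e=\sigma$ otherwise. On $K$, the maps $f$ and $e$ are isotopic relative to $\{w,z\}$, so we may assume that they agree there. Both preserve every framing of $K$: this is clear for $e$, and $f$ preserves linking numbers. By uniqueness of tubular neighborhoods, we may assume that $f=e$ on a neighborhood of $N$.

Now $f(E)=E$, so $f(\Sigma_0)$ is a splitting surface of the same genus as $\Sigma_0$. If $\Sigma_k$ is a $k$-fold stabilization of $\Sigma_0$, then $f(\Sigma_k)$ is a $k$-fold stabilization of $f(\Sigma_0)$. By the Reidemeister--Singer theorem, for large $k$ there is an ambient isotopy supported in the interior of $X$ which carries $f(\Sigma_k)$ to $\Sigma_k$. Composing $f$ with this isotopy, we obtain $f(\Sigma_k)=\Sigma_k$. The two sides are not exchanged, because $f(E)=E$.
\end{proof}

\subsection{Changing the curves}

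\begin{lemma}\label{curves}
For any two triples $\cT$ and $\cT'$ on $\Sigma$, there is an $R$-linear homotopy
\[
\Phi\circ m_{\cT}\simeq m_{\cT'}\circ\Phi.
\]
\end{lemma}

\begin{proof}
Write $\cT=(\as,\gs,\bs)$ and $\cT'=(\as',\gs',\bs')$, with top cycles $\theta$ and $\theta'$. Suppose first that the triples differ in just one attaching set, and that the four sets involved are admissible. Let $a\in C(\as',\as)$, $c\in C(\gs,\gs')$ or $b\in C(\bs,\bs')$ be a top cycle, according to which set changes. By \ref{assoc} we have, as maps of $x$,
\begin{align*}
a\cdot(x\cdot\theta)&\simeq(a\cdot x)\cdot\theta&&\text{if $\as$ changes,}\\
(x\cdot c)\cdot\theta'&\simeq x\cdot(c\cdot\theta')&&\text{if $\gs$ changes,}\\
(x\cdot\theta)\cdot b&\simeq x\cdot(\theta\cdot b)&&\text{if $\bs$ changes.}
\end{align*}
By \ref{trans}, $c\cdot\theta'$ and $\theta\cdot b$ are top cycles, so by \ref{top} they are homologous to $\theta$ and $\theta'$ respectively. The three lines therefore read
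\[
\Phi\circ m_{\cT}\simeq m_{\cT'}\circ\Phi,\qquad m_{\cT'}\circ\Phi\simeq m_{\cT},\qquad \Phi\circ m_{\cT}\simeq m_{\cT'}.
\]
This proves the lemma in these cases, since the transition map of an unchanged diagram is the identity.

In general, apply \ref{wind} to copies of $\as$, $\gs$ and $\bs$ in turn. This gives a triple $\cT''$ on $\Sigma$ such that $\cT\cup\cT''$ and $\cT'\cup\cT''$ are both admissible. Replacing one set at a time, we pass from $\cT$ to $\cT''$, and from $\cT''$ to $\cT'$, by steps of the kind just treated. The lemma follows because transition maps compose.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{general}]
Start with a standard triple. Stabilize it and isotope $f$ as in Lemma~\ref{surface}, and call the resulting standard triple $\cT=(\as,\gs,\bs)$. The isotopy changes neither action up to homotopy.

Now $f$ preserves $\Sigma$, $D$, $q$, $H_\alpha$ and $H_\beta$. It acts on $H_1(\partial V)$ by $\pm1$, so its restriction to $\overline{S^3\setminus V}$ extends over $V_p$. The extension represents $f_p$. It agrees with $f$ on $\Sigma$ and preserves $H_\alpha$ and $H_\gamma$. Hence $f\cT=(f\as,f\gs,f\bs)$ is another triple on the same surface $\Sigma$. Equip it with the almost complex structures pushed forward by $f$.

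Formula \eqref{push} defines isomorphisms $t$ from the three complexes of $\cT$ to those of $f\cT$. The map $f$ carries the holomorphic triangles of $\cT$ bijectively to those of $f\cT$, preserving or exchanging $n_w$ and $n_z$. So $t(x\cdot\theta)=t(x)\cdot t(\theta)$. The grading in \ref{top} is symmetric in $w$ and $z$, so $t(\theta)$ is a top cycle, and we may use it to define $m_{f\cT}$. Lemma~\ref{curves} now gives
\begin{equation}\label{key}
(\Phi\circ t)\circ m_{\cT}=\Phi\circ m_{f\cT}\circ t\simeq m_{\cT}\circ(\Phi\circ t).
\end{equation}
The homotopy is $\F[[U]]$-linear, since $t$ commutes with $U=uv$.

On $C(\as,\bs)$, the map $\Phi\circ t$ is $f_K$, which commutes with $\pi$. On $CF^-(\Sigma,\as,\gs,q)\subset C(\as,\gs)$, it is the action of $f_p$. Restricting \eqref{key} to this subcomplex and applying $\pi$, we obtain
\[
f_K\circ\Gamma\simeq\Gamma\circ f_p
\]
over $\F[[U]]$. The left side is nonzero on the homology of the summand $[0]$, by Theorem~\ref{large}, while $\Gamma$ vanishes on the other summands. So $f_p$ preserves $[0]$, and $f_K\circ\Gamma^-\simeq\Gamma^-\circ f_p$.

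Both sides are homogeneous of the same degree, so the homotopy can be replaced by its homogeneous component of one degree higher. Each matrix entry of that component is zero or a single power of $U$, so it is defined over $\F[U]$. This proves the minus version, and tensoring gives the plus version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{general} to the symmetry $f=\rho\circ\tau$ of Subsection~\ref{knotaction}, for which $f_K=\tau_K$. Since $\rho$ is isotopic to the identity through diffeomorphisms of $(S^3,K)$, the diffeomorphism $f_p$ is isotopic to the involution $\tau$ of $S^3_p(K)$. Its action is therefore $\tau$.
\end{proof}

\end{document}
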